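\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\M}{\overline{M}_{0,6}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[The Cox ring of $\M$]{A short proof of the presentation for the
Cox ring of $\M$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without computer assistance, of the presentation
of the Cox ring of $\M$ by $40$ generators and $225$ relations due to
Bernal Guill\'en and Maclagan. Castravet's theorem on the generators is
proved in the same induction.
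\end{abstract}

\maketitle

\section{Introduction}

Hu and Keel \cite{HK} showed that a finitely generated Cox ring controls
the birational geometry of a variety, and asked whether the Cox ring of
$\overline{M}_{0,n}$ is finitely generated. This fails for large $n$
\cite{CT}, and a recent preprint of Braun \cite{Br} announces that it
already fails for $n=7$.

For $n=6$ the ring is known explicitly. Hassett and Tschinkel \cite{HT}
proved that the effective cone is spanned by the $25$ boundary divisors
and the $15$ Keel--Vermeire divisors. Castravet \cite{Ca} proved that
the sections of these divisors generate the Cox ring. Bernal Guill\'en
and Maclagan \cite{BM} determined the relations, from which B\"ohm,
Keicher and Ren \cite{BKR} computed the Mori chambers. The proof in
\cite{BM} starts from Castravet's theorem, and ends with a
\texttt{Macaulay2} check that an ideal with $225$ generators in $40$
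variables is saturated. The proof in this paper needs neither.

The divisors are indexed by three kinds of objects on $\{1,\dots,6\}$:
the $15$ \emph{pairs} $ij$, the $10$ \emph{splits} $ijk|lmn$ into two
triples, and the $15$ \emph{matchings} $\pi=(ij)(kl)(mn)$. Let $S$ be
the polynomial ring over $\C$ in the corresponding variables $x_{ij}$,
$x_{ijk}$ and $y_\pi$. We set $x_{ji}=-x_{ij}$. The symbol
$x_{ijk}=x_{lmn}$ depends only on the split. The symbol
$y_{(ij)(kl)(mn)}$ is symmetric within each pair and alternating in the
three pairs. The group $S_6$ acts on $S$ by relabelling.

\begin{theorem}[{\cite[Theorem 1.1]{BM}}]\label{t:main}
The Cox ring of $\M$ is isomorphic to $S/I_{\M}$, where $I_{\M}$ is
generated by the $S_6$-orbits of
\begin{align*}
F_1={}&x_{12}x_{34}x_{125}x_{126}-x_{13}x_{24}x_{135}x_{136}
   +x_{14}x_{23}x_{145}x_{146},\\
F_2={}&x_{135}y_{(12)(34)(56)}+x_{14}x_{25}x_{36}x_{124}x_{125}x_{134}
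   +x_{16}x_{23}x_{45}x_{123}x_{126}x_{156},\\
F_3={}&x_{12}y_{(12)(34)(56)}+x_{13}x_{14}x_{25}x_{26}x_{134}^2
   -x_{15}x_{16}x_{23}x_{24}x_{156}^2,\\
F_4={}&y_{(12)(34)(56)}y_{(12)(35)(46)}
   -x_{14}x_{15}x_{24}x_{25}x_{36}^2x_{124}^2x_{125}^2
   +x_{13}x_{16}x_{23}x_{26}x_{45}^2x_{123}^2x_{126}^2,\\
F_5={}&y_{(12)(34)(56)}y_{(13)(25)(46)}
   -x_{14}x_{15}x_{24}x_{26}x_{35}x_{36}x_{124}x_{125}x_{134}x_{135}\\
 &+x_{14}x_{15}x_{23}x_{26}x_{36}x_{45}x_{123}x_{125}x_{134}x_{145}
   -x_{14}x_{16}x_{23}x_{26}x_{35}x_{45}x_{123}x_{126}x_{134}x_{146}\\
 &-x_{15}x_{16}x_{23}x_{24}x_{36}x_{45}x_{123}x_{125}x_{136}x_{156}.
\end{align*}
Up to sign these orbits have $15$, $60$, $45$, $45$ and $60$ elements,
giving $225$ generators.
\end{theorem}

\begin{remark}
The $F_i$ are the representatives used in \cite[Section 4]{BM}, and the
five indexed families displayed there are their relabellings. One
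convention differs: in \cite{BM} the symbol $x_{ijk}$ is alternating in
its indices. Applied literally to all orderings of the indices, that
convention would put both $F_2$ and $2x_{135}y_{(12)(34)(56)}-F_2$ in
the second family, and hence a monomial in the ideal. With our
convention the displayed formulas hold for every ordering.
\end{remark}

The proof is an induction on the degree. Its main step is
Lemma~\ref{l:exchange}, which trades a factor of a monomial for a
prescribed variable, modulo the equation of a well-chosen boundary
divisor. Applied repeatedly, it clears denominators and shows that the
$40$ sections generate. Applied once, it shows that there is no further
relation, except in two kinds of degree that we treat directly.

Several ideas come from earlier work. Proving generation by lifting
monomials from a boundary divisor $\overline{M}_{0,5}$ is Castravet's
strategy, and the inequalities defining our admissible classes are among
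hers. What is new here is the choice of that divisor, which avoids her
second case (a blow-up of $\PP^2$ in seven points), and
Lemma~\ref{l:exchange}, which replaces her analysis of effective
divisors on a toric threefold and also applies to the relations.
Lemma~\ref{l:eliminate} is the argument of \cite[Section 5]{BM}, where
it is used to study the movable cone. Reducing relations to the Koszul
relation between two sections is in the spirit of Laface and Velasco
\cite{LV}. We assume none of these results. The only facts quoted are
the classical ones listed at the start of Section~\ref{s:background}.

In Section~\ref{s:background} we fix the grading and the $40$ sections,
and check that the $F_i$ vanish on them. Section~\ref{s:boundary}
contains the exchange lemma and its application to lifting sections.
The induction proving Theorem~\ref{t:main} is in
Section~\ref{s:relations}.

\section{The Cox ring of $\M$}\label{s:background}

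In this section we construct a graded homomorphism from
$R=S/I_{\M}$ to $\Cox(\M)$. We write $\delta_I$ for the boundary
divisor indexed by a pair or split $I$, and use the following facts.

\begin{enumerate}
\item[(A)] (Kapranov \cite{Ka}; see also \cite[Section 1]{Ca}.) Place
the first marked point at $\infty$. The positions $z_2,\dots,z_6$ of
the others, up to translation and scaling, give a point of $\PP^3$.
Then $\M$ is the blow-up of $\PP^3$ at the five points $P_k$ where all
$z_i$ with $i\ne k$ agree, and then along the strict transforms of the
ten lines $z_i=z_j=z_k$ joining them. The exceptional divisors are
$\delta_{1k}$ and $\delta_{ijk}$, and the strict transform of the plane
$z_i=z_j$ is $\delta_{ij}$. In particular $\Pic(\M)$ is free of rank
$16$, with basis the hyperplane class $H$ and the exceptional divisors.

\item[(B)] (Knudsen, Keel; see \cite{Ke}.) The boundary of
$\overline{M}_{0,n}$ has simple normal crossings. Its components
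generate the Picard group, subject only to the relations that, for
distinct $i,j,k,l$, the sum of the components separating $\{i,j\}$ from
$\{k,l\}$ is symmetric in $i,j,k,l$. For $n=6$ we have
$\delta_{ijk}\cong\overline{M}_{0,4}\times\overline{M}_{0,4}$ and
$\delta_{ij}\cong\overline{M}_{0,5}$. The ten boundary curves of
$\delta_{56}$ are cut out by the $\delta_{kl}$ and $\delta_{k56}$ with
$k,l\le4$. The fourteen divisors $\delta_{k5}$, $\delta_{k6}$,
$\delta_{kl5}$ with $k,l\le 4$ are disjoint from $\delta_{56}$.

\item[(C)] (See \cite{BP}.) The Cox ring of the quintic del Pezzo
surface $\overline{M}_{0,5}$ is generated by the sections of its ten
boundary curves.
\end{enumerate}

For $n=6$ the relations in (B) say exactly that the relabellings of
$F_1$ are homogeneous when $\deg x_I=\delta_I$. It follows that any
$24$ of the boundary divisors generate $\Pic(\M)$.

For a class $D=\sum a_I\delta_I$, where $a_{ijk}$ depends only on the
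split, put
\begin{equation}\label{e:kappa}
\theta=\sum_{\text{splits }T}a_T,\qquad
\kappa_{ij}=\sum_{k\ne i,j}a_{ijk}-2a_{ij}.
\end{equation}
We record these numbers as $(\theta;\sum\kappa_e[e])$, where $e$ runs
over the pairs, and abbreviate $[e]+[f]+\cdots$ to $[e,f,\dots]$. Thus
\begin{equation}\label{e:degx}
\delta_{12}=(0;-2[12]),\qquad \delta_{123}=(1;[12,13,23,45,46,56]).
\end{equation}
All three terms of $F_1$ give $(2;[15,25,35,45,16,26,36,46])$, so
$\theta$ and the $\kappa_e$ are well defined on $\Pic(\M)$. By
\eqref{e:degx} these $16$ functions are linearly independent, so they
determine the class.

The Keel--Vermeire divisor $Q_\pi$ is the closure of the locus in
$M_{0,6}$ where an involution of $\PP^1$ exchanges the two points of
each pair of $\pi$. After permuting $2,\dots,6$ we may take
$\pi=(12)(34)(56)$. If $z_2=0$ the involution has the form
$z\mapsto c/z$, so $Q_\pi$ is the strict transform of the smooth quadric
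$z_3z_4=z_5z_6$. This contains the five points and exactly four of the
ten lines, and
\[
Q_\pi=2H-\sum_{k=2}^6\delta_{1k}
 -\delta_{235}-\delta_{236}-\delta_{245}-\delta_{246}.
\]
The plane $z_2=z_3$ gives
\begin{equation}\label{e:H}
H=\delta_{23}+\delta_{14}+\delta_{15}+\delta_{16}
 +\delta_{234}+\delta_{235}+\delta_{236}.
\end{equation}
Using this and the same formula with $3$ and $4$ exchanged, we get
\begin{equation}\label{e:degy}
Q_\pi=\delta_{15}+\delta_{16}+\delta_{23}+\delta_{24}+2\delta_{234}
 -\delta_{12}=(2;2[12,34,56]).
\end{equation}
We grade $S$ by $\deg x_I=\delta_I$ and $\deg y_\pi=Q_\pi$.

\begin{lemma}\label{l:phi}
The ideal $I_{\M}$ is homogeneous, and there is a graded homomorphism
$\phi\colon R\to\Cox(\M)$ taking $x_I$ and $y_\pi$ to sections with
divisors $\delta_I$ and $Q_\pi$.
\end{lemma}

\begin{proof}
We have seen that $F_1$ is homogeneous. By \eqref{e:degx} and
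\eqref{e:degy}, every term of $F_2,\dots,F_5$ has degree
\begin{align*}
F_2&:(3;2[12,34,56]+[13,15,35,24,26,46]), & F_3&:(2;2[34,56]),\\
F_4&:(4;4[12]+2[34,56,35,46]), & F_5&:(4;2[12,34,56,13,25,46]).
\end{align*}
The formulas for the degrees of the variables are symmetric, so the
relabellings are homogeneous too.

For $v_1,\dots,v_6\in\C^2$ let $p_{ij}=\det(v_i,v_j)$. Let
$q_{(ij)(kl)(mn)}$ be the determinant of
$v_iv_j,v_kv_l,v_mv_n\in\Sym^2\C^2$ in the basis
$\mathbf e_1\mathbf e_2,\mathbf e_1^2,\mathbf e_2^2$. These are
$\SL_2$-invariant and obey the same sign rules as $x_{ij}$ and $y_\pi$.
We claim that the substitution
\begin{equation}\label{e:subst}
x_{ij}\mapsto p_{ij},\qquad x_{ijk}\mapsto1,\qquad y_\pi\mapsto q_\pi
\end{equation}
kills each $F_i$, and therefore all its relabellings. The image of $F_i$
is invariant and homogeneous in each vector, so we may take
$v_1,\dots,v_6$ to be $(1,0)$, $(0,1)$, $(r,1)$, $(s,1)$, $(t,1)$,
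$(u,1)$. Then
\[
q:=q_{(12)(34)(56)}=rs-tu,\quad q_{(12)(35)(46)}=rt-su,\quad
q':=q_{(13)(25)(46)}=r(s-t)+u(r-s),
\]
and the five images are
\begin{gather*}
(r-s)+s-r,\qquad q-t(r-u)-r(s-t),\qquad q+tu-rs,\\
q(rt-su)-st(r-u)^2+ru(s-t)^2,\\
qq'-su(r-t)(r-u)+ru(r-u)(s-t)-ru(r-t)(s-t)-rs(r-u)(s-t).
\end{gather*}
The first four expand to zero. In the fifth, the second and third terms
add to $-tu(r-u)(r-s)$ and the last two add to $-r(s-t)(q+u(r-s))$. The
fifth image is therefore $u(r-s)$ times the second. This proves the
claim.

By (A), a section of $dH-\sum m_EE$ is a form of degree $d$ on $\PP^3$
whose pullback vanishes to order at least $m_E$ along each exceptional
divisor $E$, and sections multiply as forms. Set $v_1=(1,0)$ and
$v_k=(z_k,1)$ for $k\ge2$. Then \eqref{e:subst} sends the variable of
each exceptional divisor to $1$, and each other variable to the equation
of the corresponding plane or quadric. These forms are the required
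sections.
\end{proof}

From now on we use only the properties of $\phi$ stated in
Lemma~\ref{l:phi}. They do not single out any marked point, so we may
relabel freely.

For a matching $\pi$, let $\mathcal B_\pi$ consist of the three pairs of
$\pi$ and the four splits that separate all three of these pairs.

\begin{lemma}\label{l:orbits}
The orbits have the sizes stated in Theorem~\ref{t:main}. In $R$, each
product $x_Iy_\pi$ with $I\in\mathcal B_\pi$, and each product
$y_{\pi'}y_\pi$ with $\pi'\ne\pi$, equals a polynomial in the
$x$-variables.
\end{lemma}

\begin{proof}
Up to sign $F_1$ is determined by the subset $\{1,2,3,4\}$, which gives
$15$ relabellings. The listed products form four orbits up to sign,
according to whether $I$ is a split or a pair, and whether $\pi$ and
$\pi'$ share a pair or not. Their sizes are $60,45,45,60$, and they are
represented by the first terms of $F_2,\dots,F_5$. This proves the
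second assertion. The stabilizers of these first terms, up to sign, are
\[
\langle(145236),(35)(46)\rangle,\quad
\langle(12),(34),(35)(46)\rangle,\quad
\langle(12),(45),(34)(56)\rangle,
\]
and $\langle(125643),(23)(45)\rangle$. Each listed permutation takes the
corresponding $F_i$ to $\pm F_i$, which proves the first assertion.
\end{proof}

\section{Equations modulo a boundary divisor}\label{s:boundary}

In this section we isolate the degrees that matter for the induction,
and prove the exchange lemma for them. For $D=\sum a_I\delta_I$ put
\begin{align}
\mu_{ijk}&=a_{ij}+a_{ik}+a_{jk}-a_{ijk}
  =\tfrac12(\theta-\kappa_{ij}-\kappa_{ik}-\kappa_{jk}),\label{e:mu}\\
\rho_\pi&=\sum_{I\in\mathcal B_\pi}a_I
  =\theta-\tfrac12\sum_{e\in\pi}\kappa_e.\label{e:rho}
\end{align}
The equality in \eqref{e:mu} holds because every split other than
$ijk|lmn$ keeps exactly one of $ij,ik,jk$ together. The equality in
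\eqref{e:rho} holds because every split outside $\mathcal B_\pi$ keeps
exactly two pairs of $\pi$ together. Note that $\mu_{ijk}$ depends on
the triple, and not only on its split. We call $D$ \emph{admissible} if
all the numbers $\kappa_{ij}$, $\mu_{ijk}$ and $\rho_\pi$ are
nonnegative.

\begin{lemma}\label{l:fixed}
If $D$ is not admissible, then every section of $D$ vanishes on one
fixed divisor $Z$ among the $\delta_I$ and $Q_\pi$. The variable of $Z$
divides every monomial of $S$ of degree $D$.
\end{lemma}

\begin{proof}
For the first claim it suffices to realize $\kappa_{ij}$, $\mu_{ijk}$
and $\rho_\pi$ as the degree on irreducible curves that sweep out a
dense subset of $\delta_{ij}$, $\delta_{ijk}$ and $Q_\pi$ respectively.

On $\delta_{ij}$ take a general fiber of the map to
$\overline{M}_{0,4}$ that forgets the node. Of the other $24$ boundary
divisors it meets only the four $\delta_{ijk}$, once each. On
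$\delta_{ijk}$ take a general ruling along which the component carrying
$i,j,k$ varies. Of the other $24$ it meets only
$\delta_{ij},\delta_{ik},\delta_{jk}$, once each. Since any $24$
boundary divisors generate $\Pic(\M)$, these curves give $\kappa_{ij}$
and $\mu_{ijk}$.

For $\pi=(12)(34)(56)$ take the strict transform of a general plane
section of the quadric through $P_2$. It has degree $2$ on $H$, and
degree $1$ on $\delta_{12}$, $\delta_{235}$, $\delta_{236}$,
$\delta_{245}$ and $\delta_{246}$. It misses the other exceptional
divisors, since the remaining six lines meet the quadric only at points
$P_k$, and transversally. By \eqref{e:H}, these are the values of
$\rho_\pi$ on the basis in (A).

The second claim follows by applying the first to the image of a
monomial under $\phi$.
\end{proof}

\begin{lemma}\label{l:eliminate}
If $D$ is admissible, then $R_D$ is spanned by monomials in the
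$x$-variables.
\end{lemma}

\begin{proof}
By \eqref{e:degy} and \eqref{e:rho} we have $\rho_\pi(Q_\pi)=-1$, and
$\rho_\pi(\delta_I)=0$ for $I\notin\mathcal B_\pi$. Since
$\rho_\pi(D)\ge0$, a monomial of degree $D$ that contains $y_\pi$ also
contains some $x_I$ with $I\in\mathcal B_\pi$ or some $y_{\pi'}$ with
$\pi'\ne\pi$. Lemma~\ref{l:orbits} then lowers its degree in the
$y$-variables.
\end{proof}

For the rest of this section $D$ is admissible, and the points are
labelled so that
\begin{equation}\label{e:min}
\kappa_{56}\le\kappa_e\quad\text{for every pair }e.
\end{equation}
Let $M=\prod x_I^{a_I}$ be a Laurent monomial of degree $D$ with
$a_{56}=0$, and let $\{i,j,k,l\}=\{1,2,3,4\}$. Since $a_{ij6}=a_{kl5}$
and $a_{ijk}=a_{l56}$, formulas \eqref{e:kappa} and \eqref{e:min} give
\begin{equation}\label{e:key}
a_{ij5}+a_{kl5}-a_{ij}-a_{kl}
 =\tfrac12(\kappa_{ij}+\kappa_{kl}-\kappa_{56})
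 \ge\tfrac12\kappa_{ij}\ge0.
\end{equation}
Call $M$ \emph{reduced} if $a_{56}=0$ and all its exponents are
nonnegative, except possibly the six $a_{kl5}$ with $k,l\le4$.

\begin{lemma}[Exchange lemma]\label{l:exchange}
Let $M$ be a reduced Laurent monomial of degree $D$. Suppose that
$a_{125}\le0$, and that $a_{125}<\kappa_e$ for the six pairs $e$
contained in $\{1,2,5\}$ or $\{3,4,6\}$. Then there is a homogeneous
congruence
\[
U\equiv\pm x_{125}V\pmod{x_{56}R}
\]
in which $U$ is a product of distinct variables having positive exponent
in $M$, and $V$ is either a monomial in the $x$-variables or a single
$y_\pi$.
\end{lemma}

\begin{proof}
For $\{i,i'\}=\{1,2\}$ and $\{j,j'\}=\{3,4\}$, the relabelling of $F_1$
belonging to the subset $\{i,j,5,6\}$ gives
\begin{equation}\label{e:move1}
x_{i6}x_{j5}x_{i'j5}x_{345}\equiv\pm x_{125}\,x_{i5}x_{j6}x_{ij'5}.
\end{equation}
Relabelling $F_2$ by $(23)(46)$ gives
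\begin{equation}\label{e:move2}
x_{16}x_{24}x_{35}x_{135}x_{245}x_{345}\equiv
 \pm x_{125}\,y_{(13)(26)(45)}.
\end{equation}

Since $2a_{125}\le a_{125}<\kappa_{12}$, inequality \eqref{e:key} gives
$a_{345}>a_{12}+a_{34}\ge0$. Then $\mu_{126}\ge0$ and $\mu_{345}\ge0$
give $a_{16}+a_{26}>0$ and $a_{35}+a_{45}>0$. The hypotheses are
unchanged by $(12)$ and $(34)$, so we may assume that
\[
a_{16},\ a_{35},\ a_{345}>0.
\]
Suppose that no congruence \eqref{e:move1} has the required property.
Taking $(i,j)=(1,3)$, $(2,3)$ and $(1,4)$, this means that
\begin{equation}\label{e:stuck}
a_{235}\le0,\qquad \min(a_{26},a_{135})\le0,\qquad
\min(a_{45},a_{245})\le0.
\end{equation}
We show that \eqref{e:move2} then has it. By hypothesis both
\begin{align*}
\kappa_{25}&=a_{125}+a_{235}+a_{245}+a_{256}-2a_{25},\\
\kappa_{46}&=a_{125}+a_{235}+a_{135}+a_{456}-2a_{46}
\end{align*}
exceed $a_{125}$. Using $a_{235}\le0$, and then
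$\mu_{256},\mu_{456}\ge0$, we get
\begin{equation}\label{e:chains}
a_{245}>2a_{25}-a_{256}\ge a_{25}-a_{26},\qquad
a_{135}>2a_{46}-a_{456}\ge a_{46}-a_{45}.
\end{equation}

If $a_{245}\le0$, the first chain gives $a_{256}>0$ and $a_{26}>0$. Then
$\kappa_{13}\ge\kappa_{56}\ge a_{256}>0$, so \eqref{e:key} gives
$a_{135}+a_{245}>0$. Hence $a_{135}>0$, contradicting \eqref{e:stuck}.
In the same way $a_{135}\le0$ would give $a_{456},a_{45}>0$ and then
$a_{245}>0$, again contradicting \eqref{e:stuck}.

Thus $a_{135},a_{245}>0$, and so $a_{26}=a_{45}=0$ by \eqref{e:stuck}.
Finally, $\mu_{245}\ge0$ and \eqref{e:chains} give
$a_{24}\ge a_{245}-a_{25}>0$. All six variables on the left of
\eqref{e:move2} therefore have positive exponent in $M$.
\end{proof}

\begin{proposition}\label{p:lift}
If $D$ is admissible and satisfies \eqref{e:min}, then the map
$R_D\to H^0(\delta_{56},D|_{\delta_{56}})$ given by $\phi$ and
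restriction is surjective.
\end{proposition}

\begin{proof}
We first lift sections to Laurent monomials. The kernel of
$\Pic(\M)\to\Pic(\delta_{56})$ is generated by the fourteen boundary
divisors disjoint from $\delta_{56}$. Indeed, the divisors other than
$\delta_{56}$ generate $\Pic(\M)$, and each relation (B) on
$\overline{M}_{0,5}$ is the restriction of a relation (B) on $\M$ with
$i,j,k,l\le5$, which does not involve $\delta_{56}$. Together with (C),
this shows that $H^0(\delta_{56},D|_{\delta_{56}})$ is spanned by
restrictions of Laurent monomials $M=\prod x_I^{a_I}$ of degree $D$ with
$a_{56}=0$, in which only those fourteen variables may have negative
exponents.

We next arrange that $M$ is reduced. For $k\le4$ we have
$a_{k5}+a_{k6}=\mu_{k56}+a_{k56}\ge0$. By \eqref{e:key},
\[
\sum_{k\le4}a_{k5}\ge\mu_{125}+\mu_{345}\ge0,\qquad
\sum_{k\le4}a_{k6}\ge\mu_{126}+\mu_{346}\ge0.
\]
So there are integers $0\le b_k\le a_{k5}+a_{k6}$ with
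$\sum b_k=\sum a_{k5}$. For $\{i,j,k,l\}=\{1,2,3,4\}$, a relabelling of
$F_1$ shows that
\[
\frac{x_{k5}x_{l6}x_{ik5}x_{jk5}}{x_{l5}x_{k6}x_{il5}x_{jl5}}
\]
has degree zero and restricts to $\pm1$ on $\delta_{56}$. Multiplying
$M$ by such fractions, we can make $a_{k5}=b_k$ for all $k$ without
changing the sums $a_{k5}+a_{k6}$. Then $M$ is reduced.

It remains to show that the restriction of a reduced $M$ is in the image
of $R_D$. We use induction on the total degree of its denominator, the
case of degree zero being clear. After permuting $1,\dots,4$ we may
assume $a_{125}<0$, so Lemma~\ref{l:exchange} applies. The Laurent
monomial $N=x_{125}M/U$ has a denominator properly dividing that of $M$,
and $M$ has the same restriction as $\pm NV$. If $V$ is a monomial in
the $x$-variables we are done by induction.

If $V=y_\pi$, then $\rho_\pi(\deg N)=\rho_\pi(D)+1>0$, so some $x_I$
with $I\in\mathcal B_\pi$ has positive exponent in $N$. Rewriting
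$x_Iy_\pi$ by Lemma~\ref{l:orbits} expresses $NV$ as a combination of
Laurent monomials in the $x$-variables whose denominators divide that of
$N$. Those containing $x_{56}$ restrict to zero, and the induction
applies to the others.
\end{proof}

\section{The relations}\label{s:relations}

In this section we prove that $\phi$ is an isomorphism. With the count
in Lemma~\ref{l:orbits}, this is Theorem~\ref{t:main}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix an ample class $L$. We show that $\phi\colon R_D\to H^0(\M,D)$ is
bijective by induction on $L^2\cdot D$. Both spaces are zero when this
integer is negative. We may thus assume that $\phi$ is bijective in
degree $D-E$ for every nonzero effective divisor $E$.

If $D$ is not admissible, take $Z$ as in Lemma~\ref{l:fixed}, with
variable $w$. Then $R_D=wR_{D-Z}$ and
$H^0(\M,D)=\phi(w)H^0(\M,D-Z)$, so the result follows by induction.
Assume from now on that $D$ is admissible.

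\medskip
\noindent\emph{Surjectivity.} Label the points so that \eqref{e:min}
holds. By Proposition~\ref{p:lift}, each section of $D$ differs from an
element of $\phi(R_D)$ by $\phi(x_{56})$ times a section of
$D-\delta_{56}$. That section is in the image of $\phi$ by induction.

\medskip
\noindent\emph{Injectivity.} Let $f\in R_D$ satisfy $\phi(f)=0$. It
suffices to show that $f$ lies in an ideal
$J=\langle x_I,x_{I'}\rangle$ of $R$ generated by two distinct
variables. Indeed, suppose that $f=x_Ig+x_{I'}g'$ with $g,g'$
homogeneous. Then $\phi(g)$ vanishes on $\delta_{I'}$. By bijectivity in
degrees $D-\delta_I-\delta_{I'}$ and $D-\delta_I$, we have $g=x_{I'}h$
for some $h$. Now $f=x_{I'}(x_Ih+g')$, and the second factor is in the
kernel of $\phi$ in degree $D-\delta_{I'}$. Hence $f=0$.

By Lemma~\ref{l:eliminate}, $R_D$ is spanned by monomials
$M=\prod x_I^{a_I}$ with all $a_I\ge0$. By admissibility and
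\eqref{e:mu},
\begin{equation}\label{e:triangle}
0\le\kappa_{ij}\le\kappa_{ij}+\kappa_{ik}+\kappa_{jk}\le\theta
\end{equation}
for all distinct $i,j,k$. The following three cases thus cover all
possibilities. In each we choose a new labelling.

\medskip
\noindent\textbf{(1)} \emph{No two pairs $e$ with $\kappa_e=0$ share a
point.} Choose a pair at which $\kappa$ is least. There is a split
separating this pair and every pair with $\kappa_e=0$, since these pairs
are mutually disjoint. Label the points so that the chosen pair is $56$
and the split is $125|346$, and put $J=\langle x_{56},x_{125}\rangle$.
Then \eqref{e:min} holds, and $\kappa_e>0$ for the six pairs contained
in $\{1,2,5\}$ or $\{3,4,6\}$. If $a_{56}=a_{125}=0$, then
Lemma~\ref{l:exchange} shows that $M\in J$. Hence $R_D\subseteq J$.

\medskip
\noindent\textbf{(2)} \emph{Two pairs with $\kappa_e=0$ share a point,
and $\kappa_e<\theta$ for all $e$.} Label the points so that
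$\kappa_{45}=\kappa_{56}=0$, and put $J=\langle x_{45},x_{56}\rangle$.
For $\{k,l,m\}=\{1,2,3\}$, the ideal $J$ contains
\begin{equation}\label{e:inJ}
x_{k5}x_{46}x_{l46}x_{m46}\qquad\text{and}\qquad
x_{14}x_{46}x_{25}x_{35}x_{146}^2.
\end{equation}
These come from the relabelling of $F_1$ belonging to $\{k,4,5,6\}$, and
from the relabelling of $F_3$ with first term $x_{45}y_{(45)(16)(23)}$.

Suppose that $a_{45}=a_{56}=0$. By \eqref{e:kappa}, $a_T=0$ for every
split $T$ that keeps $45$ or $56$ together. The remaining splits have
exponents $c_k=a_{k46}$ for $k=1,2,3$, and \eqref{e:kappa} becomes
\[
\theta=c_1+c_2+c_3,\quad 2a_{46}=\theta-\kappa_{46},\quad
2a_{k5}=\theta-c_k-\kappa_{k5},\quad 2a_{k4}=c_k-\kappa_{k4}.
\]
In particular $a_{46}>0$. By symmetry we may assume
$c_1\ge c_2\ge c_3$.
\begin{itemize}
\item If $c_3>0$, then
$2(a_{15}+a_{25})=c_3+\theta-\kappa_{15}-\kappa_{25}>0$ by
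\eqref{e:triangle}. The first monomial of \eqref{e:inJ} divides $M$ for
$k=1$ or $k=2$.
\item If $c_2>c_3=0$, then $2a_{35}=\theta-\kappa_{35}>0$. The first
monomial of \eqref{e:inJ} divides $M$ for $k=3$.
\item If $c_2=c_3=0$, then $2a_e=\theta-\kappa_e>0$ for $e=14,25,35$,
and $c_1=\theta\ge2a_{46}\ge2$. The second monomial of \eqref{e:inJ}
divides $M$.
\end{itemize}
Hence $R_D\subseteq J$.

\medskip
\noindent\textbf{(3)} \emph{Some $\kappa_e$ equals $\theta$.} Label the
points so that $\kappa_{12}=\theta$, and so that $\kappa_{56}$ is the
largest of the $\kappa_{kl}$ with $k,l\ge3$. By \eqref{e:triangle},
$\kappa_{1k}=\kappa_{2k}=0$ for $k\ge3$. Put
$J=\langle x_{13},x_{24}\rangle$.

If every $M$ has $a_{13}+a_{24}>0$ we are done, so consider one with
$a_{13}=a_{24}=0$. Since $\kappa_{13}=\kappa_{24}=0$, the only splits
that can occur in $M$ are $125$, $126$, $145$ and $146$. All four
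separate $5$ from $6$, so $\kappa_{56}=-2a_{56}\le0$. By our labelling,
$\kappa_e=0$ for all $e\ne12$. The equation $\kappa_{12}=\theta$ gives
$a_{12}=a_{145}=a_{146}=0$. Now \eqref{e:kappa} determines all exponents
from $a_{125}=2a_{15}$ and $a_{126}=2a_{16}$. Explicitly, $M=A^iB^j$
with $i+j=\theta/2$, where
\[
A=x_{15}x_{25}x_{34}x_{36}x_{46}x_{125}^2,\qquad
B=x_{16}x_{26}x_{34}x_{35}x_{45}x_{126}^2.
\]
With $y=y_{(12)(34)(56)}$, two relabellings of $F_3$ give
\[
x_{34}x_{56}y=B-A,\qquad
x_{34}y=x_{13}x_{23}x_{45}x_{46}x_{123}^2
 -x_{14}x_{24}x_{35}x_{36}x_{124}^2\in J.
\]
So $A\equiv B$ modulo $J$, and $f\equiv\lambda A^{\theta/2}$ modulo $J$
for some $\lambda\in\C$. Every section in $\phi(J)$ vanishes on the
curve $\delta_{13}\cap\delta_{24}$. The section $\phi(A)$ does not,
because no third boundary divisor contains this curve. Since
$\phi(f)=0$, it follows that $\lambda=0$, and so $f\in J$.

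\medskip
In every case $f=0$, which completes the induction.
\end{proof}

\end{document}
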